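\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\eta}
\newcommand{\dg}{\partial_{\gamma}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of uniqueness for SQG patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of C\'ordoba, C\'ordoba and Gancedo on the uniqueness of patches for the surface quasi-geostrophic equation. It consists in testing the equation with the signed distance to one of the two fronts, and it uses no contour equation. The second solution need not be a patch: it is enough that its values lie between the two initial temperatures.
\end{abstract}

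\section{Introduction}

The surface quasi-geostrophic equation (SQG) is a model for the temperature on the boundary of a rapidly rotating stratified fluid \cite{P}. Since \cite{CMT} it has also been studied as a planar analogue of the 3D Euler equation. It is the system
$$
\theta_t+u\cdot\nabla\theta=0,\qquad u=(-R_2\theta,R_1\theta),
$$
where $\theta=\theta(x,t)$, $x\in\R^2$, and $R_1$, $R_2$ are the Riesz transforms.

Fix two constants $\theta^1\neq\theta^2$. A patch is a temperature of the form
\begin{equation}\label{patch}
\theta(x,t)=\left\{\begin{array}{rl}
\theta^1,& x\in D(t),\\
\theta^2,& x\in \R^2\setminus D(t),
\end{array}\right.
\end{equation}
where $D(t)$ is the bounded domain enclosed by a simple closed curve $z(\g,t)$, $\g\in\T=\R/2\pi\mathbb{Z}$. We call the patch \emph{regular} if
$$
z\in C([0,T];C^2(\T))\cap C^1([0,T];C^1(\T))
$$
and the arc-chord condition holds at each $t\in[0,T]$:
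$$
\sup_{\g\in\T,\ 0<|\e|\leq\pi}\frac{|\e|}{|z(\g,t)-z(\g-\e,t)|}<\infty .
$$
By a weak solution with datum $\theta_0$ we mean a function $\theta$, with $\theta-\theta^2\in L^\infty(0,T;L^1\cap L^\infty(\R^2))$, such that
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\R^2}\theta\,(\varphi_t+u\cdot\nabla\varphi)\,dxdt+\int_{\R^2}\theta_0(x)\varphi(x,0)\,dx=0
\end{equation}
for all $\varphi\in C_c^\infty(\R^2\times[0,T))$. Constants induce no velocity, so here $u=(-R_2,R_1)(\theta-\theta^2)$.

The study of SQG patches goes back to Resnick \cite{Resnick}. Rodrigo \cite{Rodrigo} obtained local existence and uniqueness for periodic $C^\infty$ fronts, and Gancedo \cite{G} local existence in Sobolev spaces. A.~C\'ordoba, D.~C\'ordoba and Gancedo \cite[Theorem 1.2]{CCG} then proved that, under the arc-chord condition, two patch solutions with the same datum and with boundaries in $C([0,T];C^{2,\delta}(\T))\cap C^1([0,T];C^1(\T))$ coincide. They reparameterize both curves with constant speed, determine the nonlocal tangential velocity which this choice imposes, and estimate the difference of the two parameterizations in $H^1$. The same contour equation underlies the later well-posedness theorems of Gancedo, Nguyen and Patel \cite{GNP} in $H^{2+s}$, $s>0$, and of Chen and Sun \cite{CS} in $H^2$.

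For the equations which lie strictly between 2D Euler and SQG there are more geometric uniqueness proofs, due to Kiselev, Yao and Zlato\v{s} \cite{KYZ}, Luo \cite{Luo} and, in part of that range, Jeon and Zlato\v{s} \cite{JZ}. The last of these avoids contour equations and compares two curves through the distance from the points of one to the other. In those models the velocity of a patch is continuous, whereas for SQG it is unbounded near the front.

Our purpose is to prove the theorem of \cite{CCG} directly from \eqref{weak}, in the following stronger form.

\begin{thm}\label{main}
Let $\theta$ be a regular patch which solves \eqref{weak} with $\theta_0=\theta(\cdot,0)$. Let $\bar\theta$ be a weak solution with the same datum and with values in the closed interval with endpoints $\theta^1$ and $\theta^2$. Then $\bar\theta=\theta$ almost everywhere in $\R^2\times(0,T)$.

In particular, if $\bar\theta$ is a patch \eqref{patch} with domain $\bar D(t)$ and boundary curve in $C([0,T];C^1(\T))$, then $\bar D(t)=D(t)$ for every $t\in[0,T]$.
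\end{thm}

The second statement contains Theorem 1.2 of \cite{CCG}. Since one of the two solutions must have bounded curvature, we do not recover the uniqueness results of \cite{GNP,CS}.

Let us describe the argument. Suppose that $\theta^1=1$ and $\theta^2=0$, and let $\rho$ be a truncation of the signed distance to $\partial D(t)$, negative inside. The difference $w=\bar\theta-\theta$ has the sign of $\rho$, so that
$$
E(t)=\int\rho\,w\,dx=\int|\rho|\,|w|\,dx
$$
vanishes only when the solutions agree. Being linear in $w$, this quantity evolves according to \eqref{weak}:
$$
E'=\int w\,(\rho_t+u\cdot\nabla\rho)\,dx+\int\theta\,(\bar u-u)\cdot\nabla\rho\,dx+\int w\,(\bar u-u)\cdot\nabla\rho\,dx .
$$
The middle term is zero, because $\theta\nabla\rho=\nabla\min(\rho,0)$ is a gradient and the velocities are divergence free. The same cancellation shows that $u\cdot\nabla\rho$ is log-Lipschitz, although $u$ is unbounded, and this controls the first term. In the last one we use that the kernel of the Riesz transforms is odd. The outcome is
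$$
E'\leq C\int|\rho|\log\frac1{|\rho|}\,|w|\,dx,
$$
which forces $E=0$.

Several of the ingredients are borrowed. A volume error weighted with the signed distance is used, together with a relative entropy, in the weak-strong uniqueness theorems of Fischer and Hensel \cite{FH} for two-phase flows and of Fischer, Hensel, Laux and Simon \cite{FHLS} for mean curvature flow. For a disk, with the weight $|x|^2-1$, $E$ is the conserved quantity with which Sideris and Vega \cite{SV}, building on work of Wan--Pulvirenti and Dritschel, prove the stability of circular vortex patches. The symmetrization of the nonlinear term is classical in the theory of weak solutions, see \cite{Schochet} for Euler and \cite{Resnick} for SQG. Commutators with the gradient of a defining function appear in the work of Bertozzi and Constantin \cite{BC}. The logarithm is handled by the device of Yudovich \cite{Y}, also employed in section 4 of \cite{CCG}. What we add is the observation that for SQG the functional $E$ satisfies a closed inequality by itself.

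Section 2 contains the construction of $\rho$ and the estimates which concern only the regular patch. Theorem \ref{main} is proved in section 3.

\section{A defining function and a commutator estimate}

We begin with some notation. Put
$$
\chi=\frac{\theta-\theta^2}{\theta^1-\theta^2}=\mathbf{1}_{D(t)},\qquad
\bar\chi=\frac{\bar\theta-\theta^2}{\theta^1-\theta^2},\qquad
Uf=(\theta^1-\theta^2)(-R_2f,R_1f),
$$
so that $0\leq\bar\chi\leq1$, $u=U\chi$ and $\bar u=U\bar\chi$. The operator $U$ is the principal value convolution with $K(x)=\kappa\,x^\perp/|x|^3$, for a real constant $\kappa$. We need only these standard facts: $U$ is bounded on $L^2$, its truncations converge to it strongly in $L^2$, and $Uf$ is divergence free, that is,
\begin{equation}\label{div}
\int Uf\cdot\nabla g\,dx=0,\qquad f\in L^2(\R^2),\quad g\in H^1(\R^2).
\end{equation}
By \eqref{div} the constant $\theta^2$ drops out of \eqref{weak}, so that this identity holds for the pairs $(\chi,u)$ and $(\bar\chi,\bar u)$ with datum $\mathbf{1}_{D(0)}$. By density it holds for all $\varphi\in C^1_c(\R^2\times[0,T))$.

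The letters $c$ and $C$ denote positive constants which depend only on the regular patch and on the norm of $\bar\chi$ in $L^\infty(0,T;L^1)$. We often omit the variable $t$. Finally,
$$
\omega(s)=s\log(1/s),\qquad \omega(0)=0 .
$$
On $[0,1/3]$ this function is increasing and satisfies $\omega(s)\geq s$.

\begin{lemma}\label{lrho}
Given a regular patch, there exist $a\in(0,1/6]$ and $\rho\in C^1(\R^2\times[0,T])$, with $|\rho|\leq1/3$ and the following properties.
\begin{itemize}
\item[(i)] $\rho$ is negative in $D(t)$, zero on $\partial D(t)$ and positive elsewhere. If $|\rho(x,t)|<a$, then $|\rho(x,t)|=\mathrm{dist}(x,\partial D(t))$.
\item[(ii)] $\nabla\rho$ and $\rho_t$ are $C^1$ in $x$, and $|\nabla\rho|+|\rho_t|+|\nabla^2\rho|+|\nabla\rho_t|\leq C$.
\item[(iii)] If $|\rho(x)|<a$, then
$$
\int_{\{y\,:\,|\rho(y)|\leq|\rho(x)|\}}\frac{dy}{|x-y|}\leq C\omega(|\rho(x)|).
$$
\end{itemize}
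\end{lemma}

\emph{Proof:} This is the usual construction of a tubular neighborhood. The function
$$
\frac{|z(\g,t)-z(\g-\e,t)|}{|\e|}=\Big|\int_0^1\dg z(\g-s\e,t)\,ds\Big|
$$
is continuous and positive on the compact set $\T\times[-\pi,\pi]\times[0,T]$. Hence $|\dg z|\geq c$ and $|z(\g)-z(\e)|\geq c|\g-\e|$ uniformly in time, where $|\g-\e|$ is the distance in $\T$. In particular the outer unit normal $n(\g,t)$ is $C^1$ in $(\g,t)$. The map $X(\g,r,t)=z(\g,t)+r\,n(\g,t)$ satisfies
$$
X(\g,r)-X(\e,s)=(\g-\e)\,\dg z(\g)+(r-s)\,n(\g)+O\big(|\g-\e|^2+|s|\,|\g-\e|\big).
$$
If $a$ is small enough, it follows that
\begin{equation}\label{bilip}
|X(\g,r)-X(\e,s)|\geq c\,(|\g-\e|+|r-s|),\qquad |r|,|s|\leq3a.
\end{equation}
Indeed, when $|\g-\e|$ is below a small fixed threshold we use the orthogonality of $\dg z$ and $n$, and above that threshold the left side is at least $c|\g-\e|-6a$.

Let $d(x,t)$ be the signed distance to $\partial D(t)$, negative inside. If $z(\g)$ is a point of the curve nearest to $x$, then $x=X(\g,d(x))$. So, by \eqref{bilip} and the inverse function theorem, $X$ maps $\T\times(-3a,3a)$ bijectively onto $\{|d|<3a\}$, and its inverse $(\g(x,t),d(x,t))$ is $C^1$ in $(x,t)$ with bounded derivatives. Differentiating $x=z+d\,n$ and taking the scalar product with $n$, we find
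$$
\nabla d=n(\g(x,t),t),\qquad d_t=-(z_t\cdot n)(\g(x,t),t).
$$
Both are $C^1$ in $x$ with bounded gradient. Now let $\rho=h(d)$, where $h$ is smooth, odd and nondecreasing, with $h(r)=r$ on $[0,a]$ and $h(r)=2a$ for $r\geq2a$. Then (i) and (ii) hold.

For (iii), write $x=X(\g,r)$ with $r=\rho(x)$. The Jacobian of $X$ is bounded, so by \eqref{bilip} the integral is at most
$$
C\int_{-|r|}^{|r|}\int_\T\frac{d\e\,ds}{|\g-\e|+|r-s|}\leq C\int_0^{2|r|}\log\Big(1+\frac\pi\sigma\Big)d\sigma\leq C\omega(|r|).
$$
\fin

The function $\min(\rho,0)$ is Lipschitz, has compact support, and its gradient is $\chi\nabla\rho$. Therefore \eqref{div} gives the cancellation on which the proof rests:
\begin{equation}\label{cancel}
\int\chi\,Uf\cdot\nabla\rho\,dx=0\qquad\mbox{for all } f\in L^2(\R^2).
\end{equation}

Next we introduce the commutator
$$
\HH f(x)=\int H(x,y)f(y)\,dy,\qquad H(x,y)=K(x-y)\cdot(\nabla\rho(x)-\nabla\rho(y)).
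$$
By (ii), its kernel obeys the same bounds as the Biot--Savart kernel of 2D Euler:
\begin{equation}\label{kernel}
|H(x,y)|\leq\frac{C}{|x-y|},\qquad|\nabla_xH(x,y)|\leq\frac{C}{|x-y|^2}.
\end{equation}
In particular $\HH f$ is bounded for $f\in L^1\cap L^\infty$, since
\begin{equation}\label{crude}
\int\frac{|f(y)|}{|x-y|}\,dy\leq2\pi\|f\|_{L^\infty}+\|f\|_{L^1}.
\end{equation}
For $f,g\in L^1\cap L^\infty$ we have
\begin{equation}\label{sym}
\int(g\,Uf+f\,Ug)\cdot\nabla\rho\,dx=\int g\,\HH f\,dx.
\end{equation}
To see this, replace $K$ by the odd kernel $K\mathbf{1}_{\{|x|>\varepsilon\}}$, for which \eqref{sym} follows by exchanging $x$ and $y$ in the second term. Then let $\varepsilon\to0$, using convergence in $L^2$ on the left and dominated convergence on the right.

The following estimate says that $\rho$ is almost transported by $u$.

\begin{lemma}\label{ltrans}
If the regular patch is a weak solution, then
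$$
|\rho_t+u\cdot\nabla\rho|\leq C\omega(|\rho|)\qquad\mbox{almost everywhere in }\R^2\times(0,T).
$$
\end{lemma}

\emph{Proof:} Take $f=\chi$ in \eqref{sym}. The second term on the left vanishes by \eqref{cancel}, and $g$ is arbitrary, so $u\cdot\nabla\rho=\HH\chi$ almost everywhere. It is thus enough to estimate the bounded function
$$
G=\rho_t+\HH\chi,
$$
which is defined at every point.

First, $G$ is log-Lipschitz in $x$. If $0<s=|x-x'|<a$, then \eqref{kernel} yields
$$
|\HH\chi(x)-\HH\chi(x')|\leq C\int_{|x-y|\leq2s}\Big(\frac1{|x-y|}+\frac1{|x'-y|}\Big)dy+Cs\int_{|x-y|>2s}\frac{\chi(y)}{|x-y|^2}\,dy\leq C\omega(s).
$$
As $\rho_t$ is Lipschitz in $x$, we obtain
\begin{equation}\label{loglip}
|G(x)-G(x')|\leq C\omega(|x-x'|),\qquad|x-x'|<a.
\end{equation}

Second, $G$ vanishes on the front. Let $\psi\in C_c^\infty(\R^2\times(0,T))$ and $k>0$. Testing the equation for $\chi$ with $\psi e^{k\rho}$ gives
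$$
\int_0^T\!\!\int_{D(t)}ke^{k\rho}\,\psi\,G\,dxdt=-\int_0^T\!\!\int_{D(t)}e^{k\rho}(\psi_t+u\cdot\nabla\psi)\,dxdt.
$$
Since $\rho<0$ in $D(t)$, the right side tends to zero as $k\to\infty$, by dominated convergence. On the left, the region $\rho\leq-a$ contributes $O(ke^{-ka})$. In the remaining region we use the coordinates $x=X(\g,r,t)$, $-a<r<0$, in which $ke^{k\rho}=ke^{kr}$ is an approximation of the identity at $r=0$. As $G$ is bounded and continuous in $x$, in the limit we get
$$
\int_0^T\!\!\int_\T(\psi G)(z(\g,t),t)\,|\dg z(\g,t)|\,d\g dt=0 .
$$
Because $\psi$ is arbitrary, for almost every $t$ the continuous function $G(\cdot,t)$ vanishes on $\partial D(t)$.

Fix such a time. If $|\rho(x)|<a$, we apply \eqref{loglip} with $x'$ the point of $\partial D(t)$ nearest to $x$, and find $|G(x)|\leq C\omega(|\rho(x)|)$. If $|\rho(x)|\geq a$, the same inequality holds because $G$ is bounded. \fin

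\section{Uniqueness of patches among weak solutions}

\emph{Proof of Theorem \ref{main}:} Let $w=\bar\chi-\chi$, so that $|w|\leq1$ and $\|w\|_{L^1}\leq C$. Since $0\leq\bar\chi\leq1$, we have $w\leq0$ in $D(t)$ and $w\geq0$ outside. Therefore
$$
E(t)=\int\rho\,w\,dx=\int|\rho|\,|w|\,dx .
$$

We subtract the equations for $\bar\chi$ and $\chi$ and test with $b(t)\zeta(x/R)\rho(x,t)$, where $b\in C_c^\infty([0,T))$ and $\zeta\in C_c^\infty(\R^2)$ equals one near the origin. The functions $w$ and
$$
\bar\chi\bar u-\chi u=w\,u+\chi\,Uw+w\,Uw
$$
belong to $L^\infty(0,T;L^1)$, so the term containing $\nabla\zeta$ is $O(1/R)$ and we may let $R\to\infty$. As the initial data agree and $b$ is arbitrary, for almost every $t$ we find
\begin{equation}\label{evol}
E(t)=\int_0^t(I_1+I_2+I_3)\,d\tau,
\end{equation}
where
$$
I_1=\int w\,(\rho_t+u\cdot\nabla\rho)\,dx,\qquad I_2=\int\chi\,Uw\cdot\nabla\rho\,dx,\qquad I_3=\int w\,Uw\cdot\nabla\rho\,dx .
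$$
Lemma \ref{ltrans} gives
$$
|I_1|\leq C\int\omega(|\rho|)\,|w|\,dx,
$$
and $I_2=0$ by \eqref{cancel}.

For $I_3$ we use \eqref{sym} with $f=g=w$, and then \eqref{kernel}. The resulting integrand is symmetric in $x$ and $y$, so at the cost of a factor $2$ we may suppose that $|\rho(y)|\leq|\rho(x)|$:
$$
|I_3|\leq C\iint\frac{|w(x)|\,|w(y)|}{|x-y|}\,dydx\leq2C\int|w(x)|\int_{\{|\rho(y)|\leq|\rho(x)|\}}\frac{|w(y)|}{|x-y|}\,dy\,dx .
$$
The inner integral is at most $C\omega(|\rho(x)|)$. This follows from Lemma \ref{lrho}(iii) when $|\rho(x)|<a$, and from \eqref{crude} when $|\rho(x)|\geq a$. Hence $I_3$ has the same bound as $I_1$, and
$$
E(t)\leq C\int_0^t\!\!\int\omega(|\rho|)\,|w|\,dxd\tau .
$$

For every $p\geq1$ we have $\omega(s)\leq ps+e^{-p}$, since the maximum of $\omega(s)-ps$ is $e^{-p-1}$. Thus
$$
E(t)\leq C_0\int_0^t\big(pE(\tau)+e^{-p}\big)\,d\tau
$$
with $C_0$ independent of $p$, and Gronwall's inequality gives
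$$
E(t)\leq\frac1p\,e^{-p(1-C_0t)} .
$$
Letting $p\to\infty$, we get $E(t)=0$ for almost every $t\leq\min(T,1/C_0)$. The constant $C_0$ is the same on all of $[0,T]$, so finitely many repetitions of this step show that $E=0$ almost everywhere in $[0,T]$. Since $\rho\neq0$ away from the null set $\partial D(t)$, we conclude that $w=0$ almost everywhere. This is the first statement.

Suppose finally that $\bar\theta$ is a patch with boundary curve in $C([0,T];C^1(\T))$, and fix $t_0\in[0,T]$. Almost every $x$ lies on neither curve at time $t_0$. For such $x$ the winding numbers of the two curves around $x$, and with them $w(x,t)$, are constant for $t$ near $t_0$. By dominated convergence $t\mapsto w(\cdot,t)$ is continuous in $L^1$, and so it vanishes at every time. The open sets $D(t)$ and $\bar D(t)$ then differ by a null set and hence have the same closure. A Jordan domain is the interior of its closure, so $D(t)=\bar D(t)$. \fin

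Remark: The proof also gives stability. Suppose that $\bar\chi$ starts from another integrable datum $0\leq\bar\chi_0\leq1$. Then the term $E_0=\int|\rho(x,0)|\,|\bar\chi_0-\mathbf{1}_{D(0)}|\,dx$ is added to the right side of \eqref{evol}, and Gronwall's inequality yields $E(t)\leq(E_0+e^{-p})e^{C_0pt}$. When $0<E_0\leq1/e$, the choice $p=\log(1/E_0)$ gives $E(t)\leq2E_0^{1-C_0t}$ for almost every $t$.

\end{document}
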